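\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bd}{\operatorname{bd}}

\begin{document}

\title[Global cell decomposition]{Global cell decomposition for almost o-minimal and uniformly locally o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita proved a uniform local definable cell decomposition theorem for almost o-minimal expansions of ordered groups. We remove the group from this theorem, and we construct one decomposition which serves all bounded boxes at once. We also show that the first and second kinds of uniform local o-minimality coincide for definably complete structures.

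In the presence of a group we describe all definable sets. A definably complete uniformly locally o-minimal expansion of an ordered group has a largest o-minimal reduct expanding the ordered group. Every definable set is a disjoint union of cells taken from a single family definable in this reduct, with the parameter ranging over a discrete definable set. This gives a classification of the almost o-minimal expansions of ordered groups, and in particular of the locally o-minimal expansions of $(\mathbb R,<,+)$, in terms of o-minimal structures and discrete sets.
\end{abstract}

\subjclass[2020]{Primary 03C64}
\keywords{almost o-minimal structure, uniformly locally o-minimal structure, cell decomposition, semi-bounded structure}
\maketitle

\section{Introduction}

Cell decomposition is the basic tool of o-minimal geometry \cite{vdD}. This paper asks how much of it survives when o-minimality is required only locally. Throughout, $\mathcal M=(M,<,\ldots)$ expands a dense linear order without endpoints. Following Toffalori and Vozoris \cite{TV}, we call $\mathcal M$ \textit{locally o-minimal} if each definable subset of $M$ is a finite union of points and open intervals near each point of $M$. This alone does not give cell decomposition, even locally, and several stronger conditions have been studied \cite{KTTT,F1,F2}.

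\begin{definition}
The structure $\mathcal M$ is \textit{definably complete} if all definable subsets of $M$ have suprema and infima in $M\cup\{\pm\infty\}$. An interval is \textit{o-minimal} if its definable subsets are finite unions of points and open intervals. The structure is \textit{almost o-minimal} if all bounded intervals are o-minimal.

We call $\mathcal M$ \textit{uniformly locally o-minimal of the second kind} if, given a definable $X\subseteq M^{m+1}$ and $(b,a)\in M^m\times M$, there is an open box $U\times I$ around $(b,a)$ such that $X_y\cap I$ is a finite union of points and open intervals for every $y\in U$. It is \textit{of the first kind} if $U=M^m$ is always possible. A \textit{DCULOAS structure} is a definably complete expansion of an ordered group which is uniformly locally o-minimal of the second kind.
\end{definition}

Almost o-minimal structures are definably complete and of the second kind. Every locally o-minimal expansion of $(\mathbb R,<)$ is almost o-minimal. We use cells and finite cell decompositions as in \cite[Chapter 3]{vdD}, together with two variants.

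\begin{definition}
Let $B\subseteq M^n$ be an open box. A \textit{uniform cell decomposition} of $M^m\times B$ is a partition into definable sets $X_1,\ldots,X_k$ such that, for each $b\in M^m$, the nonempty fibers $(X_i)_b$ form a cell decomposition of $B$, the type of the cell $(X_i)_b$ depending only on $i$.

A \textit{global cell decomposition} of $M^n$ is a possibly infinite partition into definable cells whose projections to $M^{n-1}$ form a global cell decomposition. The space $M^0$ consists of one cell.

A partition is \textit{compatible} with a family of sets if each part is contained in or disjoint from each member of the family.
\end{definition}

Our starting point is the following pair of theorems of Fujita.

\begin{theorem}[{\cite[Theorem 4.2]{F1}}]\label{thm:local}
Let $\mathcal M$ be definably complete and uniformly locally o-minimal of the second kind. Given finitely many definable subsets of $M^n$, each point of $M^n$ lies in an open box having a finite cell decomposition compatible with them.
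\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{F2}}]\label{thm:old}
Let $\mathcal M$ be an almost o-minimal expansion of an ordered group and let $B={]-R,R[}^n$ with $R>0$. Given finitely many definable subsets of $M^{m+n}$, there is a uniform cell decomposition of $M^m\times B$ compatible with them.
\end{theorem}

The proof of Theorem \ref{thm:old} goes through a partition into multi-cells, and it uses the group for curve selection and for choosing points in components. Our first result shows that the group is unnecessary. In fact uniformity follows from the hypotheses of Theorem \ref{thm:local} alone.

\begin{theorem}\label{thm:A}
Let $\mathcal M$ be definably complete and uniformly locally o-minimal of the second kind. Given finitely many definable subsets of $M^{m+n}$, each point of $M^n$ lies in an open box $B$ such that $M^m\times B$ has a uniform cell decomposition compatible with them. In particular, $\mathcal M$ is of the first kind. If $\mathcal M$ is almost o-minimal, then $B$ may be any bounded open box.
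\end{theorem}

These decompositions depend on the box. The second result removes the dependence. Its part (2) is a form of the partition into multi-cells which needs no group.

\begin{theorem}\label{thm:B}
Let $\mathcal M$ be almost o-minimal. Given finitely many definable subsets of $M^n$, there is a global cell decomposition compatible with them such that:
\begin{enumerate}
\item for each $0\le m<n$ and each bounded open box $B\subseteq M^{n-m}$, the number of cells meeting $\{b\}\times B$ has a finite bound independent of $b\in M^m$;
\item $M^n$ has a finite partition into definable sets, each of which is a union of cells that are open in it.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:B} does not say that the cells form a definable family. Our main theorem says that, in the presence of a group, they can be taken from a single \emph{o-minimal} family.

\begin{theorem}[Global definable cell decomposition]\label{thm:main}
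Let $\mathcal M$ be a DCULOAS structure. Among its o-minimal reducts expanding $(M,<,+)$ there is a largest one, $\mathcal R$. Given finitely many definable subsets of $M^n$, there are an $\mathcal R$-definable set $Y\subseteq M^{p+n}$ and a discrete $\mathcal M$-definable set $D\subseteq M^p$ such that
\[
\{Y_d\mid d\in D\}
\]
is a global cell decomposition of $M^n$ compatible with them.

Moreover, there are $\varepsilon>0$ and $K\in\mathbb N$ such that each open cube of side $\varepsilon$ meets at most $K$ cells. If $\mathcal M$ is almost o-minimal, such a $K$ exists for every $\varepsilon>0$.
\end{theorem}

Neither the group nor the uniformity of local o-minimality can be dropped here, as Section \ref{sec:examples} shows.

Theorem \ref{thm:main} leads to a classification. An o-minimal expansion $\mathcal S$ of an ordered group is \textit{semi-bounded} if it is generated over the ordered group by its bounded definable sets and its definable endomorphisms \cite{E}. Let $\mathcal P$ be a collection of subsets of Cartesian powers of $M$. We call $\mathcal P$ \textit{$\mathcal S$-discrete} if every set
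\[
\lambda_1(P_1)+\cdots+\lambda_k(P_k)
\]
has finite intersection with every bounded interval. Here the $\lambda_i$ are $\mathcal S$-definable endomorphisms of $(M,+)$, and the $P_i\subseteq M$ are coordinate projections of members of $\mathcal P$.

\begin{theorem}[Structure theorem]\label{thm:class}
An expansion of a densely ordered group is almost o-minimal if and only if it is either o-minimal or interdefinable with a structure $(\mathcal S,\mathcal P)$, where $\mathcal S$ is a semi-bounded o-minimal expansion of the ordered group and $\mathcal P$ is $\mathcal S$-discrete.
\end{theorem}

We compare the last two theorems with earlier work. Kawakami, Takeuchi, Tanaka and Tsuboi described the locally o-minimal expansions of $(\mathbb R,<,+,\mathbb Z)$ as simple products \cite[Theorem 25]{KTTT}. Their description depends on the period. Friedman and Miller \cite{FM} studied the expansion of a \emph{given} o-minimal structure on $\mathbb R$ by a sparse set. Under tameness hypotheses, Savatovsky \cite{Sa} decomposed the sets definable in such an expansion into families of o-minimal cells. He asked whether every d-minimal structure on $\mathbb R$ is a reduct of a d-minimal expansion of an o-minimal structure by zero-dimensional sets. Theorem \ref{thm:main} answers this for locally o-minimal expansions of $(\mathbb R,<,+)$. The `if' part of Theorem \ref{thm:class} appears in \cite[Section 2]{F5} in the case where $M=\mathbb R$, all real scalars are definable and $\mathcal P$ consists of one subset of $\mathbb R$. The main point of our theorems is the opposite direction, in which no o-minimal structure or discrete set is given in advance.

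Section \ref{sec:nogroup} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:group} proves Theorems \ref{thm:main} and \ref{thm:class}. Theorem \ref{thm:old} is not used.

We close with our conventions. Definability allows parameters, and reducts are meant in the sense of definable sets. Open intervals are written $]a,b[$, and $X_b$ is the fiber of $X$ over $b$. We write $\bd(X)$ for the boundary and $\partial X=\overline X\setminus X$ for the frontier. The dimension of a nonempty definable set is the largest $d$ for which some coordinate projection of it to $M^d$ has interior.

\section{Geometry without a group operation}\label{sec:nogroup}

\subsection{Preliminary}
We need the dimension theory of \cite{F3,FKK}, which requires no algebraic structure.

\begin{proposition}[{\cite[Theorem 2.3, Proposition 2.8]{FKK}}]\label{prop:dim}
Let $\mathcal M$ be definably complete and locally o-minimal, and let $X,X'\subseteq M^n$ be nonempty definable sets.
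\begin{enumerate}
\item $X$ is discrete if and only if $\dim X=0$, and then $X$ is closed.
\item $\dim(X\cup X')=\max\{\dim X,\dim X'\}$ and $\dim\partial X<\dim X$.
\item If $f$ is a definable map on $X$, then $\dim f(X)\le\dim X$, and the set of discontinuities of $f$ has dimension less than $\dim X$. If all nonempty fibers of $f$ have dimension $e$, then $\dim X=\dim f(X)+e$.
\item For a definable function on an open interval, the points near which it is neither constant nor continuous and strictly monotone form a discrete set.
\end{enumerate}
\end{proposition}

We use the following consequences freely. Definable images of discrete definable sets are discrete. So is the union of a definable family of discrete sets with a discrete index set, and so is the boundary of a definable $S\subseteq M$. By definable completeness, intervals are definably connected \cite{M}, and hence so are cells. Thus an interval missing $\bd(S)$ is contained in or disjoint from $S$. Likewise, on an interval missing the discrete set in (4), the function is continuous and is constant or strictly monotone.

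\subsection{Uniform local definable cell decomposition}

\begin{theorem}[Uniformity theorem]\label{thm:unif}
Let $\mathcal M$ be definably complete and uniformly locally o-minimal of the second kind. Let $X\subseteq M^{m+1}$ be definable, with $X_b$ discrete for all $b\in M^m$. Each $a\in M$ lies in an open interval $I$ such that
\[
\sup_{b\in M^m}|X_b\cap I|<\infty .
\]
The same inequality holds for every o-minimal interval $I$.
\end{theorem}

\begin{proof}
The set $\{(b,y)\mid y\in (X_b)^{m+1}\}$ has discrete fibers over $M^m$, so its dimension is at most $m$. Hence its projection
\[
Z=\bigcup_{b\in M^m}(X_b)^{m+1}\subseteq M^{m+1}
\]
has empty interior. Apply Theorem \ref{thm:local} at $(a,\ldots,a)$. We get an open interval $I\ni a$ such that $Z\cap I^{m+1}$ is covered by non-open cells $C_1,\ldots,C_K$. If instead an o-minimal interval $I$ is given, we may assume it is open. The structure on $I$ consisting of all definable subsets of its powers is o-minimal, and its cell decomposition theorem gives such a cover.

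On a non-open cell, some coordinate is a function of the preceding ones. Hence $|C_i\cap S^{m+1}|\le|S|^m$ for every nonempty finite $S\subseteq X_b\cap I$. Since $S^{m+1}\subseteq Z$, we get $|S|^{m+1}\le K|S|^m$. Therefore $|X_b\cap I|\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $A_1,\ldots,A_l$ be the given sets. We use induction on $n$. For $n=0$, take the atoms of the Boolean algebra they generate.

For $n>0$, put $X_x=\bigcup_i\bd((A_i)_x)$ for $x\in M^{m+n-1}$. Theorem \ref{thm:unif} gives a bounded open interval $I$ around the last coordinate of the given point on which the sets $X_x$ have bounded size. In the almost o-minimal case, let $I$ be the last factor of the given box. Partition $M^{m+n-1}$ into finitely many definable sets $S$ on each of which the following hold:
\begin{itemize}
\item $X_x\cap I$ consists of a fixed number of points $y_1(x)<\cdots<y_k(x)$;
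\item for each of these points, and each of the $k+1$ remaining subintervals of $I$, the set of $i$ such that $(A_i)_x$ contains it is independent of $x$;
\item the functions $y_j$ are continuous.
\end{itemize}
The last condition is reached by repeatedly splitting off the discontinuities, which terminates by Proposition \ref{prop:dim}(3).

By induction, there is a uniform cell decomposition of $M^m\times B'$ compatible with the sets $S$, where $B'\subseteq M^{n-1}$ is a box of the required sort. Over each of its parts, cut $I$ along the graphs of the $y_j$. This is the desired decomposition of $M^m\times B'\times I$.
\end{proof}

\subsection{One decomposition for all boxes}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The case $n=0$ is trivial. Assume the theorem for $n$, and let $A_1,\ldots,A_l\subseteq M^{n+1}$ be definable. Fix $c\in M$ and define $X\subseteq M^{n+1}$ by
\[
X_x=\{c\}\cup\bigcup_i\bd((A_i)_x).
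\]
Each $X_x$ is finite in each bounded interval. For $(x,y)\in X$, let $s^+(x,y)$ and $s^-(x,y)$ be the next points of $X_x$ above and below $y$, or $y$ itself when there is none. Let $\kappa(x,y)$ record whether these neighbors exist, and which of the sets $(A_i)_x$ contain $y$, an interval $]y,y'[$, or an interval $]y',y[$. We code the finitely many values of $\kappa$ by elements of $M$.

Call a definable $S\subseteq M^n$ \textit{good} if the restriction of $(s^+,s^-,\kappa)$ to $X\cap(S\times M)$ is continuous. For any nonempty definable $S$, the discontinuities of this restriction project onto a set $Z$ with $\dim Z<\dim S$, and $S\setminus Z$ is good. So $M^n$ has a finite partition into good sets. Apply the induction hypothesis to them.

Let $C$ be one of the resulting cells. Put $f_0=c$ on $C$. For $j\geq0$ put
\[
f_{j+1}(x)=s^+(x,f_j(x)),\qquad f_{-j-1}(x)=s^-(x,f_{-j}(x)),
\]
as long as the neighbor in question exists. Inductively, each $f_j$ is definable and continuous. Hence $\kappa(x,f_j(x))$ is constant on the definably connected set $C$, and the next neighbor exists either everywhere on $C$ or nowhere. Every point of $X_x$ is reached after finitely many steps.

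The graphs of the $f_j$ and the bands between consecutive graphs are cells. We add the band above the last graph and the band below the first, if there are such graphs. These cells partition $C\times M$. They are compatible with the $A_i$ because $\kappa$ is constant on each graph.

For (1), let $I\ni c$ be a bounded interval, and let $K$ bound $|X_x\cap I|$ as in Theorem \ref{thm:unif}. Only the $f_j$ with $|j|<K$ take values in $I$. So at most $4K$ cells over $C$ meet $C\times I$, and (1) follows by induction. For (2), replace each part $P$ of the finite partition of $M^n$ by $(P\times M)\cap X$ and $(P\times M)\setminus X$.
\end{proof}

\section{Geometry of DCULOAS structures}\label{sec:group}

In this section $\mathcal M$ is a DCULOAS structure. Its group is abelian and divisible \cite[Proposition 2.2]{M}.

\subsection{Short elements and partial endomorphisms}

\begin{lemma}\label{lem:choice}
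Elementary extensions of $\mathcal M$ are DCULOAS structures. Moreover, $\mathcal M$ has definable choice, with the chosen point depending only on the set.
\end{lemma}

\begin{proof}
Definable completeness is elementary. Given a definable family of sets $A_b\subseteq M$, apply Theorem \ref{thm:unif} at $0$ to the sets $\bd(A_b)-c$. We get $\varepsilon>0$ and $K$ such that each interval of length $\varepsilon$ contains at most $K$ boundary points of each $A_b$. This passes to elementary extensions and proves the first assertion.

The second is standard. Fix $e>0$ and let $S\subseteq M$ be nonempty and definable. After a reflection if necessary, $a=\inf(S\cap[0,\infty[)$ lies in $M$. Choose $a$ if $a\in S$. Otherwise choose the midpoint of the largest interval $]a,b[\,\subseteq S$ with $b\le a+e$. In $M^n$, choose one coordinate at a time.
\end{proof}

\begin{definition}
An element $r\ge0$ of $M$ is \textit{short} if every discrete definable subset of $[0,r]$ is finite. A \textit{partial endomorphism} is a continuous definable map $\lambda:{]-\ell,\ell[}\to M$, where $0<\ell\le\infty$, such that $\lambda(x+y)=\lambda(x)+\lambda(y)$ whenever all three values are defined. A function $f$ on an open interval is \textit{affine} if it is continuous and $f(x)-f(y)$ depends only on $x-y$.
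\end{definition}

The word `short' is borrowed from \cite{P}, where it has a different definition. A bounded interval is o-minimal exactly when its length is short. Sums of short elements are short. It may happen that $0$ is the only short element.

\begin{lemma}\label{lem:endo}
\begin{enumerate}
\item A nonzero partial endomorphism is strictly monotone, and its inverse is a partial endomorphism. Two partial endomorphisms which agree at a nonzero point agree on their common domain.
\item If $r$ is short, a partial endomorphism is bounded in absolute value by a short element on the part of its domain inside $[-r,r]$.
\item If a definable function $f$ on an open interval $J$ is affine near each point, then $f(x)-f(y)=\lambda(x-y)$ for a partial endomorphism $\lambda$ with domain $J-J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\lambda(x)=\lambda(y)$ with $x>y$. The zero set of $\lambda$ contains $(x-y)/2$ and is closed under halving. It has no least positive element, so it is not discrete and has interior. Then $\lambda$ is locally constant, hence zero. So a nonzero $\lambda$ is injective. By the intermediate value property it is strictly monotone, with image a symmetric open interval. If $\lambda(x)+\lambda(y)=\lambda(z)$, then $\lambda(x/2+y/2)=\lambda(z/2)$, so the inverse is additive. For the last assertion, consider the difference.

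(2) Let $\lambda\ne0$, $r>0$ and $t=\min\{r,\ell\}/2$. Then $\lambda$ maps $[0,t]$ bijectively onto an interval of length $|\lambda(t)|$, so this length is short. The element $2|\lambda(t)|$ is a bound.

(3) The germ at $0$ of $t\mapsto f(x+t)-f(x)$ is locally constant in $x$, hence constant by definable connectedness. So for each $t$ the function $x\mapsto f(x+t)-f(x)$ is locally constant on $J\cap(J-t)$. Call its value $\lambda(t)$. If $s,t,s+t\in J-J$, some translate of $\{0,s,s+t\}$ lies in $J$. This gives additivity.
\end{proof}

The next lemma is where the failure of o-minimality enters. It says that a long interval cannot be compressed into a short one.

\begin{lemma}\label{lem:compress}
Assume that $\mathcal M$ is not o-minimal. Let $(h_z)$ be a definable family of maps $M\to M$ and let $r$ be short. Let $T$ be the set of $t>0$ such that, for every $\varepsilon>0$, some $h_z$ maps some open interval of length $t$ injectively into $]-r-\varepsilon,r+\varepsilon[$. Then $T$ is bounded above by a short element.
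\end{lemma}

\begin{proof}
Let $G\subseteq M$ be discrete and definable. The sets $h_z(G+c)$ are discrete. By Theorem \ref{thm:unif}, there are $\varepsilon>0$ and $K$ such that each of them has at most $K$ points in $]-r-\varepsilon,r+\varepsilon[$. Here we use the first assertion of that theorem if $r=0$, and the second if $r>0$. Thus, for all $t\in T$, every open interval of length $t$ contains at most $K$ points of $G$.

As $G$ was arbitrary, all elements of $T$ are short. Since $\mathcal M$ is not o-minimal, we may also take $G$ infinite, which shows that $T$ is bounded. If $T$ is nonempty, then $\sup T<2t$ for some $t\in T$, so $\sup T$ is short.
\end{proof}

\begin{lemma}\label{lem:slopes}
Assume that $\mathcal M$ is not o-minimal. Let $\lambda_z:{]-\ell_z,\ell_z[}\to M$ be a definable family of partial endomorphisms. There are a short $\rho$ and partial endomorphisms $\mu_1,\ldots,\mu_k$ such that each $\lambda_z$ with $\ell_z>\rho$ is a restriction of some $\mu_i$. The $\mu_i$ are definable from the family and the ordered group.
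\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:compress} with $r=0$ to the differences $\lambda_z-\lambda_{z'}$, extended by zero. Let $\rho_0$ be the short bound. For $t>\rho_0$ the set $V_t=\{\lambda_z(t)\mid \ell_z>t\}$ is discrete. Otherwise it contains arbitrarily close distinct points, and by Lemma \ref{lem:endo}(1) the corresponding differences map $]0,t[$ injectively into arbitrarily small neighborhoods of $0$.

Put $\rho=2\rho_0$ and $W_u=\{\lambda_z(u)\mid\ell_z>\max\{u,\rho\}\}$ for $u>0$. If $u\ge\rho$, then $W_u=V_u$. If $u<\rho$, then $W_u$ is the image of $V_\rho$ under the well-defined map $\lambda_z(\rho)\mapsto\lambda_z(u)$. So every $W_u$ is discrete.

By Theorem \ref{thm:unif}, there are $\varepsilon>0$ and $K$ with $|W_u\cap{]-\varepsilon,\varepsilon[}|\le K$ for all $u$. If $K+1$ of the maps $\lambda_z$ with $\ell_z>\rho$ had distinct germs at $0$, their values at a sufficiently small $u$ would violate this bound. Hence there are finitely many germs. Let $\mu_i$ be the union of the maps having the $i$-th germ.
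\end{proof}

\begin{lemma}\label{lem:noshort}
If $0$ is the only short element, every continuous definable function $f$ on an open interval is affine on some subinterval.
\end{lemma}

\begin{proof}
Put $g_t(x)=f(x+t)-f(x)$ for $t>0$. Divide the pairs $(x,t)$ into four definable sets, according as $g_t$ is constant, strictly increasing, strictly decreasing or none of these near $x$. The fourth set has empty interior by Proposition \ref{prop:dim}(4).

For each $x$, one of the sets contains $\{x\}\times{]0,\tau(x)[}$, where $\tau$ is a positive definable function. On some interval this set is the same and $\tau$ is continuous. Hence one of the first three sets contains a box $[c,d]\times{]0,\tau_0[}$ with $0<d-c<\tau_0$.

If it is the first set, $f$ is affine on $]c,d[$. Otherwise each $g_t$ with $t<\tau_0$ is strictly monotone on $[c,d]$, and $g_t(c),g_t(d)\to0$ as $t\to0$. Then $d-c$ is short by Lemma \ref{lem:compress}, a contradiction.
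\end{proof}

\subsection{O-minimal structure contained in a DCULOAS structure}

\begin{definition}
The \textit{basic functions} of $\mathcal M$ are:
\begin{enumerate}
\item[(i)] addition and the constants;
\item[(ii)] the partial endomorphisms;
\item[(iii)] the definable maps $[-r,r]^k\to[-r,r]$ with $r$ short.
\end{enumerate}
Those of types (ii) and (iii) are extended by zero outside their domains. Let $\mathcal R$ be the expansion of $(M,<)$ by all basic functions. An element of an extension of $M$ is \textit{small} if its absolute value is at most some short element of $M$.
\end{definition}

The following is a variant of a quantifier elimination theorem of Loveys and Peterzil \cite[Proposition 5.1]{LP}, which is used for a similar purpose in \cite[Section 2]{F2}. We give a direct proof because our endomorphisms are only partial.

\begin{proposition}\label{prop:R}
The structure $\mathcal R$ is o-minimal. For each $\mathcal R$-definable $F:M^n\to M$, there are terms $t_1,\ldots,t_k$ in the basic functions with $F(x)\in\{t_1(x),\ldots,t_k(x)\}$ for all $x$.
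\end{proposition}

\begin{proof}
Work in a sufficiently saturated elementary extension $\mathbb M$ of $\mathcal M$. Let $A\subseteq\mathbb M$ be closed under the basic functions. A \textit{piece} is an open interval with endpoints in $A\cup\{\pm\infty\}$. Every piece meets $A$. Call a function $g$ on a piece $J$ \textit{simple} if, for some $d\in J\cap A$ and $c\in A$, it has one of two forms:
\begin{enumerate}
\item[(L)] $g(y)=c+\lambda(y-d)$, where $\lambda$ is a partial endomorphism of $\mathcal M$ whose domain in $\mathbb M$ contains $J-J$;
\item[(S)] $g(y)=c+F(y-d,w)$, where $J$ has small length, $F$ is of type (iii), and $w$ is a tuple of small elements of $A$.
\end{enumerate}
By Lemma \ref{lem:endo}(2), a term without constants agrees, on any box $[-r,r]^k$ with $r$ short, with a function of type (iii). It follows that $d$ may be moved anywhere in $J\cap A$, that simple functions remain simple on smaller pieces, and that (L) implies (S) when $J$ has small length.

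\medskip
\textbf{Claim 1.} If $g$ is simple and $e\in A$, then $\{g<e\}$ and $\{g=e\}$ are finite unions of pieces and points of $A$.

\medskip
In case (L), use the inverse of $\lambda$ if $\lambda\neq 0$. In case (S), we may assume that $e-c$ is small. Choose a short $r$ bounding $e-c$, $w$ and the length of $J$. By Theorem \ref{thm:unif}, the sets $\{u\in[-r,r]\mid F(u,w')<v\}$ have a bounded number of boundary points. For $w'$ and $v$ ranging in $[-r,r]$, the $j$-th boundary point is a function of type (iii) of $(w',v)$. So it lies in $A$ when $(w',v)=(w,e-c)$. Equality is treated in the same way.

\medskip
\textbf{Claim 2.} For each term $g(y)$ with parameters in $A$, there is a finite partition of $\mathbb M$ into pieces and points of $A$ such that $g$ is simple on each piece.

\medskip
We use induction on the term. The variable and the constants have form (L). A sum of two functions of form (L) has form (L). If one summand has form (S), then so do both, and so does the sum.

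Consider $\mu(g)$, with $\mu$ of type (ii) and $g$ simple on $J$. By Claim 1 we may assume that $g(J)$ lies in the domain of $\mu$. Then
\[
\mu(g(y))=\mu(g(d))+\tilde\mu(g(y)-g(d)),
\]
where $\tilde\mu(x)=2\mu(x/2)$ is a partial endomorphism on the doubled domain. This has the same form, (L) or (S), as $g$.

Finally consider $G(g_1,\ldots,g_k)$, with $G$ of type (iii) on $[-r,r]^k$. By Claim 1 we may assume that all $g_i$ map $J$ into $[-r,r]$. We may also assume that some $g_i$ is nonconstant. Then $J$ has small length. This is part of the definition if that $g_i$ has form (S), and it follows from Lemma \ref{lem:endo}(2) applied to $\lambda^{-1}$ if it has form (L). So all $g_i$ have form (S) with small constants $c$, and the composite has form (S). This proves Claim 2.

\medskip
Let $\varphi(x,y)$ be quantifier-free, let $a\in\mathbb M^n$, and let $A$ be generated by $a$. By the claims, $\varphi(a,\mathbb M)$ is a finite union of pieces and points of $A$. If nonempty, it contains the value of a term at $a$. By compactness, $\exists y\,\varphi(x,y)$ is equivalent to a finite disjunction of formulas $\varphi(x,t_i(x))$. This gives quantifier elimination and the assertion on functions. The case $A=M$ gives o-minimality.
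\end{proof}

\subsection{Discrete closure}
In this subsection we assume that $\mathcal M$ is not o-minimal. We fix a reduct $\mathcal N$ of $\mathcal M$ expanding the ordered group. The main case is $\mathcal N=\mathcal M$, and the others serve to prove that $\mathcal R$ is largest. The words `short', `small' and `basic' always refer to $\mathcal M$. Let $\mathcal R_{\mathcal N}$ be the expansion of $(M,<)$ by the $\mathcal N$-definable basic functions. It is an o-minimal reduct of both $\mathcal R$ and $\mathcal N$.

Give $\mathcal N$ symbols for all its definable sets and functions, and let $\mathbb M$ be a sufficiently saturated elementary extension of $\mathcal N$. It is a DCULOAS structure. For $\mathcal N$-definable families, the bounds and conclusions of Lemmas \ref{lem:compress}, \ref{lem:slopes} and \ref{lem:noshort} are first-order, so they hold in $\mathbb M$.

For $A\subseteq\mathbb M$, let $\cl(A)$ be the union of all discrete $A$-definable subsets of $\mathbb M$. This \textit{discrete closure} is a pregeometry \cite{F4}, and we write $\rk$ for its rank. Let $\langle A\rangle$ be the closure of $A$ under the $\mathcal N$-definable basic functions. We record one observation.

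\medskip
$(\dagger)$ If $r$ is short, $z$ is a finite tuple and $s\in\cl(z)\cap[-r,r]$, then $s=h(z)$ for some $\emptyset$-definable function $h$ with values in $[-r,r]$.

\medskip
Indeed, $s\in X_z$ for a $\emptyset$-definable $X$ with discrete fibers. By Theorem \ref{thm:unif}, $s$ is the $j$-th point of $X_z\cap[-r,r]$ for some $j\in\mathbb N$.

The next lemma is a form of the stable embeddedness of o-minimal sets, due to Hasson and Onshuus \cite{HO}. In our setting it has a brief proof.

\begin{lemma}\label{lem:embedded}
Let $A$ be finite, and let $u,v$ be small with $v\in\cl(A,u)$. Then $v\in\langle\cl(A),u\rangle$.
\end{lemma}

\begin{proof}
Take a short $r$ with $u,v\in[-r,r]$. By $(\dagger)$, $v=f(u)$ for an $A$-definable $f:\mathbb M\to[-r,r]$. By definable choice, $N=\dcl(A)$ is an elementary substructure. Choose $u_1,u_2,\ldots$ so that $u_k$ realizes an heir of $\operatorname{tp}(u/N)$ over $N\cup\{u_1,\ldots,u_{k-1}\}$. Put
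\[
c_k=(u_1,f(u_1),\ldots,u_k,f(u_k)).
\]
If $f(u_k)\notin\cl(c_{k-1},u_k)$, then
\[
\rk(A/c_k)=\rk(A/c_{k-1},u_k)-1<\rk(A/c_{k-1}).
\]
This happens at most $|A|$ times. So by $(\dagger)$ there are $k$ and an $\mathcal N$-definable $F$ of type (iii) with $f(u_k)=F(c_{k-1},u_k)$. This equation is a formula over $N$ in $u_1,\ldots,u_k$. The heir property gives a tuple $w$ in $N$ with $f(u)=F(w,u)$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $A$ be finite. If $\cl(A,b)\setminus\cl(A)$ contains a small element, then $b-c$ is small for some $c\in\cl(A)$.
\end{lemma}

\begin{proof}
By $(\dagger)$, the small element is $h(b)$, where $h$ is an $A$-definable member of a $\emptyset$-definable family of maps $\mathbb M\to[-r,r]$ with $r$ short. Since $b\notin\cl(A)$, it lies in an open interval $J$ with endpoints in $\cl(A)\cup\{\pm\infty\}$ on which $h$ is constant or strictly monotone. Take $c\in J\cap\cl(A)$. We have $h(c)\in\cl(A)$, so $h$ is not constant on $J$. By Lemma \ref{lem:compress}, $b-c$ is small.
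\end{proof}

The following proposition is the heart of the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:key}
For finite $A$ and $a\in\mathbb M$, we have $\cl(A,a)=\langle\cl(A),a\rangle$.
\end{proposition}

\begin{proof}
One inclusion is clear. Let $b\in\cl(A,a)$. We may assume $a,b\notin\cl(A)$, so that $\cl(A,a)=\cl(A,b)$. We may add finitely many elements of $\cl(A)$ to $A$ at any time.

Suppose first that $\cl(A,a)\setminus\cl(A)$ contains a small element. Lemma \ref{lem:near} gives $c,c'\in\cl(A)$ such that $a-c$ and $b-c'$ are small. Lemma \ref{lem:embedded} applied to these two elements finishes the proof. So we assume from now on:

\medskip
$(*)$ Every small element of $\cl(A,a)$ belongs to $\cl(A)$.

\medskip
The point $p=(a,b)$ lies in an $A$-definable set $X\subseteq\mathbb M^2$ with discrete vertical fibers. It lies in no discrete set definable over $\cl(A)$. Since $\dim X\le1$, frontiers of definable subsets of $X$ are discrete. This gives:

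\medskip
$(**)$ A subset of $X$ which is definable over $\cl(A)$ and contains $p$ is a neighborhood of $p$ in $X$.

\medskip
By Theorem \ref{thm:local}, the points of $X$ near which it is not the graph of a continuous function on an open interval form a discrete set. We remove them from $X$.

\medskip
\textbf{Claim.} Near $p$, the set $X$ is the graph of an affine function.

\medskip
If $0$ is the only short element, the points with this property are dense in $X$ by Lemma \ref{lem:noshort}. The claim then follows by applying $(**)$ to their complement.

Otherwise fix a short $r>0$. By definable choice, there are $\delta,\eta\in{]0,r]}\cap\dcl(A,p)$ such that, for $q=p$, the set
\[
(X-q)\cap({]-\delta,\delta[}\times{]-\eta,\eta[})
\]
is the graph of a continuous function $g(q,\cdot)$ on $]-\delta,\delta[$. By $(*)$ we may add $\delta$ and $\eta$ to $A$. The set $X'$ of all $q\in X$ with this property is a neighborhood of $p$ in $X$. For $q\in X'$, let $T_q$ be the set of $t\in{]-\delta,\delta[}$ such that $g(\cdot,t)$ is not constant on any neighborhood of $q$ in $X'$.

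Suppose that $T_p$ is nonempty, and choose $t\in T_p\cap\dcl(A,p)$. Both $t$ and $g(p,t)$ are small, so they lie in $\cl(A)$ by $(*)$. By $(**)$, the set $\{q\in X'\mid g(q,t)=g(p,t)\}$ is a neighborhood of $p$. This contradicts $t\in T_p$.

So $T_p$ is empty, and by $(**)$ so is $T_q$ for all $q$ near $p$. Write $X$ near $p$ as the graph of $f_0$ on a sufficiently small interval $U$. For each $t$, the function $f_0(x+t)-f_0(x)=g((x,f_0(x)),t)$ is locally constant on $U\cap(U-t)$, hence constant. This proves the claim.

\medskip
Replace $X$ by its relatively open subset of points near which it is an affine graph. Call $q,q'\in X$ equivalent if $X-q$ and $X-q'$ have the same germ at the origin. The classes are open in $X$. So definable choice gives an $A$-definable set of representatives which is discrete. Add the representative of $p$ to $A$, and replace $X$ by the class of $p$. Now $X$ has the same germ at all its points.

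Choose an $A$-definable function $f$ on the projection of $X$ to the first coordinate, with graph contained in $X$. It is defined and continuous on an open interval $J\ni a$ with endpoints in $\cl(A)\cup\{\pm\infty\}$. Add to $A$ the finite endpoints and a point $c\in J\cap\cl(A)$. The function $f$ is affine near each point of $J$. By Lemma \ref{lem:endo}(3), we have $f(x)=f(c)+\lambda(x-c)$ on $J$, where $\lambda$ is an $A$-definable partial endomorphism of $\mathbb M$.

Because all germs of $X$ agree, the function $(x,y)\mapsto y-f(x)$ is locally constant on $X\cap(J\times\mathbb M)$. A definable set of representatives of its fibers is discrete, so its image is discrete. Hence $b-f(a)\in\cl(A)$.

The map $\lambda$ belongs to a $\emptyset$-definable family of partial endomorphisms. Its domain contains $a-c$, which is not small by $(*)$. By Lemma \ref{lem:slopes}, $\lambda$ is the restriction of an $\mathcal N$-definable basic function $\mu$. Therefore
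\[
b=(b-f(a))+f(c)+\mu(a-c)\in\langle\cl(A),a\rangle.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cover}
Let $X\subseteq M^{n+1}$ be $\mathcal N$-definable with discrete fibers over $M^n$. There are a discrete $\mathcal N$-definable $E\subseteq M$ and an $\mathcal R_{\mathcal N}$-definable $F:M^{p+n}\to M$ such that $X_x\subseteq F(E^p,x)$ for all $x\in M^n$.
\end{corollary}

\begin{proof}
Iterating Proposition \ref{prop:key} gives $\cl(x)=\langle\cl(\emptyset),x\rangle$ for all $x\in\mathbb M^n$. So each point $(x,y)$ of $X$ in $\mathbb M$ satisfies a formula $\exists d\in E^p\ (y=t(d,x))$, where $t$ is a term of $\mathcal R_{\mathcal N}$ and $E$ is discrete and $\emptyset$-definable. By saturation, finitely many such formulas suffice. Take the union of the sets $E$. Combine the terms into one function by an extra variable with finitely many values, and add these values to $E$.
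\end{proof}

\subsection{Global definable cell decomposition}
We now turn coverings into decompositions. Related constructions for sparse subsets of $\mathbb R$ appear in \cite{FM,Sa}. The lemma is stated so that it also serves for Theorem \ref{thm:class}.

\begin{lemma}\label{lem:cells}
Let $\mathcal N$ be a DCULOAS structure and $\mathcal S$ an o-minimal reduct expanding the ordered group. Let $\mathcal D$ be a collection of subsets of $M$ which contains the finite sets and is closed under finite unions. Assume the following.
\begin{enumerate}
\item[(a)] If $E\in\mathcal D$, $F:M^p\to M$ is $\mathcal S$-definable and $y\in M$, then $F(E^p)$ has an element nearest to $y$ on each side of $y$ on which it has any element.
\item[(b)] For every $\mathcal N$-definable $X\subseteq M^{n+1}$ with discrete fibers, there are $E\in\mathcal D$ and an $\mathcal S$-definable $F$ with $X_x\subseteq F(E^p,x)$ for all $x$.
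\end{enumerate}
Let $A\subseteq M^{q+n}$ be $\mathcal N$-definable and let $E\in\mathcal D$. Then there is a global cell decomposition $\{Y_d\mid d\in D\}$ of $M^n$ compatible with all the sets $A_e$, $e\in E^q$, where $Y$ is $\mathcal S$-definable and $D$ is contained in a power of a member of $\mathcal D$. If all members of $\mathcal D$ are $\mathcal N$-definable, then $D$ can be taken $\mathcal N$-definable.
\end{lemma}

\begin{proof}
Finitely many families of the form $(A_e)_{e\in E^q}$ can be included in a single one, by adding a parameter and enlarging $E$. We use induction on $n$, the case $n=0$ being trivial.

Let $A\subseteq M^{q+n+1}$. Apply (b) to the sets $\bd(A_{e,x})$, and count $e$ among the parameters. We get a nonempty $E'\in\mathcal D$ and an $\mathcal S$-definable $F$ with
\[
\bd(A_{e,x})\subseteq F((E')^p,x)\qquad(e\in E^q,\ x\in M^n).
\]
Write $F_d=F(d,\cdot)$. Partition $M^{p+n}$ into finitely many $\mathcal S$-definable sets $Z$ on which $F$ is continuous. Apply the induction hypothesis to the following subsets of $M^n$, for $d,d'\in(E')^p$ and $e\in E^q$:
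\begin{itemize}
\item the fibers $Z_d$ and the sets $\{x\mid F_d(x)<F_{d'}(x)\}$;
\item the three sets of $x$ for which $A_{e,x}$ contains, respectively, the point $F_d(x)$, an interval $]F_d(x),y[$, or an interval $]y,F_d(x)[$.
\end{itemize}
On each resulting cell $C$, all $F_d$ are continuous, and any two are either equal everywhere or strictly ordered everywhere.

Take the graphs of the $F_d$ over $C$ and the bands between consecutive graphs. Add the band above the highest graph and the band below the lowest, if there are such graphs. By (a), these cells partition $C\times M$. The fiber of a band over $x$ misses $\bd(A_{e,x})$, so the second item ensures compatibility with each $A_e$.

These cells belong to four $\mathcal S$-definable families, parametrized by $d$, $d'$ and the parameter of $C$. Merge the four families into one, and let $D$ consist of the parameters of the cells just listed. The conditions describing $D$ are first-order in the given data, which proves the last assertion.
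\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mathcal M$ is o-minimal, it is its own largest o-minimal reduct, and ordinary cell decomposition applies. Assume that it is not. Let $\mathcal N$ be a reduct expanding the ordered group. Take $\mathcal S=\mathcal R_{\mathcal N}$, and let $\mathcal D$ consist of the discrete $\mathcal N$-definable subsets of $M$. Condition (a) of Lemma \ref{lem:cells} holds by definable completeness, and (b) is Corollary \ref{cor:cover}.

For $\mathcal N=\mathcal M$, the lemma gives the required decomposition. If $\mathcal N$ is o-minimal, the index set $D$ is finite, so every $\mathcal N$-definable set is $\mathcal R$-definable. Together with Proposition \ref{prop:R}, this shows that $\mathcal R$ is the largest o-minimal reduct.

It remains to count cells. For $c\in M^n$ and $\varepsilon>0$, choose definably a point in each nonempty set $(Y_d-c)\cap{]0,\varepsilon[}^n$ with $d\in D$. The coordinates of these points form a discrete set $Q_{c,\varepsilon}\subseteq{]0,\varepsilon[}$. At most $|Q_{c,\varepsilon}|^n$ cells meet $c+{]0,\varepsilon[}^n$. Apply Theorem \ref{thm:unif} at $0$ to the family $(Q_{c,\varepsilon})$. It bounds $|Q_{c,\varepsilon}|$ independently of $c$ for sufficiently small $\varepsilon$, and for each fixed $\varepsilon$ if $\mathcal M$ is almost o-minimal.
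\end{proof}

\subsection{Structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mathcal M$ be almost o-minimal but not o-minimal. Apart from addition, the constants and the total endomorphisms, every basic function is bounded and vanishes outside a bounded set. So $\mathcal R$ is semi-bounded. Let $\mathcal P$ consist of all discrete definable sets. It is $\mathcal R$-discrete, because the sums in question are discrete and definable. By Theorem \ref{thm:main}, $\mathcal M$ is interdefinable with $(\mathcal R,\mathcal P)$.

Conversely, let $\mathcal S$ and $\mathcal P$ be as in the statement. Let $\mathcal D$ consist of all subsets of finite unions of sets $c+\lambda_1(P_1)+\cdots+\lambda_k(P_k)$, where $c\in M$, $k\ge0$, and the $\lambda_i,P_i$ are as in the definition of $\mathcal S$-discreteness. Each member of $\mathcal D$ is finite in each bounded interval.

Every basic function of $\mathcal S$ maps products of members of $\mathcal D$ to members of $\mathcal D$. This is clear for addition, constants and total endomorphisms. The other basic functions vanish outside a bounded set, so they take finitely many values on such a product. In $\mathcal S$ all nonnegative elements are short, so by semi-boundedness its basic functions generate it. Proposition \ref{prop:R}, applied to $\mathcal S$, now shows that $F(E^p)\in\mathcal D$ for all $E\in\mathcal D$ and all $\mathcal S$-definable $F$.

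Thus condition (a) of Lemma \ref{lem:cells} holds with $\mathcal N=\mathcal S$. Condition (b) holds by uniform finiteness in $\mathcal S$. Consider all sets
\[
\bigcup_{d\in D}Y_d,
\]
where $Y$ is $\mathcal S$-definable and $D$ is an arbitrary subset of a power of a member of $\mathcal D$. They include the $\mathcal S$-definable sets and the members of $\mathcal P$. They are closed under finite unions, products and projections. By Lemma \ref{lem:cells} they are closed under complements. So they include all sets definable in $(\mathcal S,\mathcal P)$.

If such a set lies in $M$, the boundary points of all its $Y_d$ lie in a single member of $\mathcal D$, by (b) and the closure of $\mathcal D$ under images. Only finitely many of them lie in a given bounded interval. Hence $(\mathcal S,\mathcal P)$ is almost o-minimal.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

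The conclusion of Theorem \ref{thm:A} implies uniform local o-minimality of the second kind. So, among definably complete structures, that hypothesis cannot be weakened. We end with two examples concerning Theorem \ref{thm:main}.

\begin{example}[The group is needed]
For $n\ge1$, put $J_n={]n,n+1[}$ and fix an increasing homeomorphism $\varphi_n:J_n\to\mathbb R$. Let $\mathcal M=(\mathbb R,<,X)$, where
\[
X=\bigcup_{n\ge1}\{(x,y)\in J_n^2\mid \varphi_n(y)-\varphi_n(x)\in\{1,\ldots,n\}\}.
\]
By the Feferman--Vaught theorem for ordered sums, a definable subset of $J_n$ is definable in $(J_n,<,X\cap J_n^2)$. This structure is isomorphic to a reduct of $(\mathbb R,<,+,1)$. Likewise $]-\infty,1]$ carries only its order. So $\mathcal M$ is almost o-minimal.

Suppose that $X=\bigcup_{d\in D}Y_d$, where $D\subseteq\mathbb R^p$ is discrete and $Y$ is definable in an o-minimal reduct $\mathcal S$ expanding the order. Let $G$ be the set of points $q$ such that, for some $d\in\mathbb R^p$, the set $Y_d$ is near $q$ the graph of a strictly increasing continuous function through $q$. Then $G$ is $\mathcal S$-definable.

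Take $n$ so large that $J_n$ contains none of the parameters defining $Y$ in $\mathcal M$, and identify $J_n$ with $\mathbb R$ by $\varphi_n$. An increasing homeomorphism of $J_n$ commuting with $t\mapsto t+1$, extended by the identity, is an automorphism of $\mathcal M$ preserving $Y$. Since $D$ is countable, each of the $n$ lines in $X\cap J_n^2$ has an arc inside some $Y_d$. Using translations, we get $X\cap J_n^2\subseteq G$.

On the other hand, $y-x\in\mathbb Z$ for all $(x,y)\in G\cap J_n^2$. Otherwise, moving along the graph $Y_d$, we can make $y$ incongruent modulo $\mathbb Z$ to $x$ and to all coordinates of $d$ in $J_n$. An automorphism then fixes $x$ and $d$ and moves $y$ slightly, which is impossible. Thus for $x\in J_n$ the set $G_x\cap J_n$ is countable, hence finite, and it has at least $n$ points. This contradicts uniform finiteness in $\mathcal S$.
\end{example}

\begin{example}[Local o-minimality is not enough]
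Let $\mathcal M=(M,<,+,X)$ be a nonprincipal ultraproduct of the o-minimal structures $(\mathbb R,<,+,X_n)$, where
\[
X_n=\{(k,x,kx)\mid k\in\{1,\ldots,n\},\ x\in\mathbb R\}.
\]
It is definably complete and locally o-minimal. Suppose that $X=\bigcup_{d\in D}Y_d$, where $D$ is discrete and definable and $Y$ is definable in an o-minimal reduct $\mathcal S$ expanding the ordered group. By Proposition \ref{prop:dim}, for each standard $k\geq1$ some $Y_d$ contains a segment of the line $\{(k,x,kx)\mid x\in M\}$.

Consider the $\mathcal S$-definable set of tuples $(d,k,q)$ such that $(Y_d)_k$ is an affine graph near its point $q$. Equality of the germs translated to the origin is an $\mathcal S$-definable equivalence relation with infinitely many classes. By definable choice and o-minimality, some interval definably parametrizes pairwise inequivalent tuples. By {\L}o\'s's theorem, the same holds in one of the factors. This is impossible, since definable affine functions there have rational slopes.
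\end{example}

\begin{thebibliography}{99}
\bibitem{vdD} L. van den Dries, \textit{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.
\bibitem{E} M. J. Edmundo, \textit{Structure theorems for o-minimal expansions of groups}, Ann. Pure Appl. Logic 102 (2000), 159--181.
\bibitem{FM} H. Friedman and C. Miller, \textit{Expansions of o-minimal structures by sparse sets}, Fund. Math. 167 (2001), 55--64.
\bibitem{F1} M. Fujita, \textit{Uniformly locally o-minimal structures and locally o-minimal structures admitting local definable cell decomposition}, Ann. Pure Appl. Logic 171 (2020), 102756.
\bibitem{F2} M. Fujita, \textit{Almost o-minimal structures and $\mathfrak X$-structures}, Ann. Pure Appl. Logic 173 (2022); arXiv:2104.01312.
\bibitem{F3} M. Fujita, \textit{Locally o-minimal structures with tame topological properties}, J. Symb. Log. 88 (2023); arXiv:2006.13481.
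\bibitem{F4} M. Fujita, \textit{Pregeometry over locally o-minimal structure and dimension}, arXiv:2204.01895.
\bibitem{F5} M. Fujita, \textit{Expansion of a semi-bounded o-minimal structure by a geometric progression}, arXiv:2302.06026.
\bibitem{FKK} M. Fujita, T. Kawakami and W. Komine, \textit{Tameness of definably complete locally o-minimal structures and definable bounded multiplication}, Math. Log. Q. 68 (2022); arXiv:2110.15613.
\bibitem{HO} A. Hasson and A. Onshuus, \textit{Embedded o-minimal structures}, Bull. Lond. Math. Soc. 42 (2010), 64--74.
\bibitem{KTTT} T. Kawakami, K. Takeuchi, H. Tanaka and A. Tsuboi, \textit{Locally o-minimal structures}, J. Math. Soc. Japan 64 (2012), 783--797.
\bibitem{LP} J. Loveys and Y. Peterzil, \textit{Linear o-minimal structures}, Israel J. Math. 81 (1993), 1--30.
\bibitem{M} C. Miller, \textit{Expansions of dense linear orders with the intermediate value property}, J. Symbolic Logic 66 (2001), 1783--1790.
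\bibitem{P} Y. Peterzil, \textit{Returning to semi-bounded sets}, J. Symbolic Logic 74 (2009), 597--617.
\bibitem{Sa} A. Savatovsky, \textit{Structure theorem for i-minimal expansions of the real additive ordered group}, arXiv:2005.00063.
\bibitem{TV} C. Toffalori and K. Vozoris, \textit{Notes on local o-minimality}, Math. Log. Q. 55 (2009), 617--632.
\end{thebibliography}

\end{document}
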